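\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Congruences concerning Ap\'ery-like formulae]{Short proofs of congruences concerning Ap\'ery-like formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a prime $p>5$ and $d=0,1$, Hessami Pilehrood, Hessami Pilehrood and Tauraso evaluated
$\sum_{k=0}^{(p-3)/2}\binom{2k}{k}t^k/(2k+1)^{d+1}$ modulo $p^{5-d}$ at $t=(-1)^d/16$.
We derive both evaluations from one telescoping sum and one elementary lemma on harmonic sums,
and we correct a constant in the case $d=1$. We also give a direct proof of their congruences
modulo $p^{3-d}$ for general~$t$.
\end{abstract}

\maketitle

\section{Introduction}

The series used by Ap\'ery \cite{Ap} for $\zeta(2)$ and $\zeta(3)$ have two companions with the central
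binomial coefficient in the numerator,
$$
\sum_{k=0}^{\infty}\frac{\binom{2k}{k}}{16^k(2k+1)}=\frac{\pi}{3},\qquad
\sum_{k=0}^{\infty}\frac{\binom{2k}{k}}{(-16)^k(2k+1)^2}=\frac{\pi^2}{10},
$$
which belong to families found by Leshchiner \cite{Le}. Their partial sums satisfy unusually strong congruences.
Write $H_n(r)=\sum_{j=1}^n1/j^r$, and let $B_n$ be the Bernoulli numbers. Then for every prime $p>5$,
\begin{align}
\sum_{k=0}^{(p-3)/2}\frac{\binom{2k}{k}}{16^k(2k+1)}&\equiv
(-1)^{\frac{p-1}{2}}\left(\frac{H_{p-1}(1)}{12}+\frac{3}{160}\,p^4B_{p-5}\right)\pmod{p^5},\label{main1}\\
\sum_{k=0}^{(p-3)/2}\frac{\binom{2k}{k}}{(-16)^k(2k+1)^2}&\equiv
\frac{H_{p-1}(1)}{5p}+\frac{7}{200}\,p^3B_{p-5}\pmod{p^4}.\label{main2}
\end{align}
Z.~W.~Sun \cite[Conjecture~5.1]{ZWS} predicted \eqref{main1}, and also \eqref{main2} modulo $p^3$. The full result is due to
Kh.~Hessami Pilehrood, T.~Hessami Pilehrood and R.~Tauraso \cite[Theorem~5]{HHT}; the same proof appears in
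Tauraso's preprint \cite{Ta2}. The arXiv text of \cite{HHT}, whose numbering we follow, has $7/20$ in place of $7/200$.
This comes from a slip in its last addition, and with $7/20$ the congruence fails for $p=11$
(see the end of Section~\ref{special}).

The proof in \cite{HHT} starts from finite forms of the two series, obtained by an argument of Zagier
\cite[Section~5]{Le}. Two more binomial identities remove an alternating sum, and what remains is a long combination
of multiple harmonic sums, many of them over the half range $1\le j\le (p-1)/2$. Their evaluation rests on
Z.~H.~Sun's half-range congruences \cite{ZHS}, on several further half-range relations, on a refinement of
Wolstenholme's theorem modulo $p^5$ \cite{Ta1}, and on the value of $\sum_{0<i<j<p}1/(ij^2)$ modulo $p^3$ from \cite{HH}.
The sequel \cite{HHT2} treats the other members of Leshchiner's families, again through multiple harmonic sums.

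Here we prove \eqref{main1} and \eqref{main2} without any of these results. The point is that, up to constant factors,
the two partial sums are exactly
$$
\sum_m\frac{R(m)-R(m)^{-1}}{m}\quad\text{and}\quad\sum_m\frac{R(m)+R(m)^{-1}}{m^2},\qquad
R(m)=\Bigl(1-\frac pm\Bigr)\prod_{0<l<m}\Bigl(1-\frac{p^2}{l^2}\Bigr),
$$
where $l$ and $m$ are odd and $0<m<p$. Both formulae come from the same telescoping sum. If we write $R=e^{-\lambda}$,
then two terms of the series for $\sinh\lambda$ and $\cosh\lambda$ give the required precision.
Apart from textbook facts, the only result we quote for this proof is Glaisher's classical value of $H_{p-1}(4)$ modulo $p^2$.

Section~\ref{harmonic} contains the facts on harmonic sums that we need. In Section~\ref{polynomial} we reprove the
congruences with a free parameter from \cite[Theorems~2 and~3]{HHT}. The proof of \eqref{main1} and \eqref{main2}
is given in Section~\ref{special} and does not use Section~\ref{polynomial}.

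\section{Preliminaries concerning harmonic sums}\label{harmonic}

Throughout the paper, $p$ is an odd prime and \emph{the letters $l$ and $m$ denote odd integers}.
We take the following classical facts as known.

\begin{enumerate}
\item[(i)] For an even integer $e$, the sum $\sum_{0<m<p}m^e$ is congruent modulo $p$ to $-1/2$ if $p-1$ divides $e$,
and to $0$ otherwise. (The numbers $\pm m$ run through the non-zero residues.)

\item[(ii)] The Bernoulli polynomials $B_e(X)=\sum_i\binom ei B_iX^{e-i}$ satisfy $B_e(X+1)-B_e(X)=eX^{e-1}$.
We have $B_1=-1/2$ and $B_i=0$ for odd $i>1$, and $B_i$ is $p$-integral for $i<p-1$.

\item[(iii)] (Glaisher; see \cite[Theorem~5.1]{ZHS}) If $p>5$, then $H_{p-1}(4)\equiv\frac45\,pB_{p-5}\pmod{p^2}$.
\end{enumerate}

Put $c_k=\binom{2k}{k}/(-16)^k$. For $N=2n+1\ge1$ we have the familiar product
\begin{equation}\label{prod}
\prod_{0<l<N}\Bigl(1-\frac{N^2}{l^2}\Bigr)=\prod_{-N<l<N}\frac{N+l}{l}
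=\frac{(-4)^n(2n)!}{(1\cdot3\cdots(2n-1))^2}=\frac1{c_n}.
\end{equation}

For $0<m<p$ we define
\begin{equation}\label{xab}
x_m=\frac pm,\qquad a_m=\sum_{0<l<m}x_l^2+\frac{x_m^2}{2},\qquad b_m=\sum_{0<l<m}x_l^4+\frac{x_m^4}{2}.
\end{equation}
These numbers are divisible by $p$, $p^2$ and $p^4$, respectively. We usually drop the subscript, and $\sum_m$
stands for the sum over $m=1,3,\dots,p-2$.

\begin{lemma}\label{sums}
Let $p>5$, and put $h=pH_{p-1}(1)$ and $\beta=p^5B_{p-5}$. Then, modulo $p^6$,
\begin{gather}
\sum_m(x^2+x^4)\equiv-\frac h4,\qquad \sum_m x^4\equiv\frac{\beta}{40},\label{s1}\\
\sum_m(xa+xb+x^3a)\equiv\frac{3h}{16}-\frac{\beta}{40},\label{s2}\\
\sum_m x^3a\equiv-\frac{\beta}{32},\qquad \sum_m xb\equiv-\frac{\beta}{64}.\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
Split $1,\dots,p-1$ into the pairs $j=(p+m)/2$, $j'=(p-m)/2$. Since $p/j=2x/(1+x)$ and $p/j'=-2x/(1-x)$,
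we have, modulo $p^6$,
\begin{equation}\label{pair}
\frac pj+\frac p{j'}\equiv-4(x^2+x^4),\qquad
\frac{p^2}{j^2}+\frac{p^2}{j'^2}\equiv8x^2+24x^4,\qquad
\frac{p^4}{j^4}+\frac{p^4}{j'^4}\equiv32x^4.
\end{equation}
Sum these over $m$. The first and the third give \eqref{s1}, by (iii), and the second then gives
$p^2H_{p-1}(2)\equiv-2h+2\beta/5\pmod{p^6}$. By \eqref{s1} and (i), $h$ is divisible by $p^3$.

To prove \eqref{s2}, let $H=H_{p-1}(1)$ and $K_j=H_j(1)-1/(2j)$. By symmetry, $\sum_{j=1}^{p-1}K_j/j=H^2/2$.
By partial fractions, $\sum_{i+j=k}1/(ij)=2H_{k-1}(1)/k$, where $i,j\ge1$, and so
$$
\sum_{j=1}^{p-1}\frac{K_{p-j}}{j}=\sum_{i+j<p}\frac1{ij}+\frac12\sum_{i+j=p}\frac1{ij}=H^2-H_{p-1}(2)+\frac Hp.
$$
Subtracting, we find
\begin{equation}\label{conv}
p^2\sum_{j=1}^{p-1}\frac{K_j-K_{p-j}}{j}=p^2H_{p-1}(2)-h-\frac{h^2}{2}\equiv-3h+\frac{2\beta}{5}\pmod{p^6}.
\end{equation}
The pair $j,j'$ contributes $(p/j-p/j')\cdot p(K_j-K_{j'})$ to the left-hand side. The first factor equals $4x/(1-x^2)$.
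The second is the sum of $p/i$ over $j'\le i\le j$ with its two end terms halved, so by \eqref{pair} it is congruent
to $-4(a+b)$ modulo $p^6$. The contribution is therefore $-16(xa+xb+x^3a)$ modulo $p^6$, and \eqref{conv} becomes \eqref{s2}.

For \eqref{s3}, let $r\in\{2,4\}$ and $e=p-r$. By (ii),
$$
\varphi(X)=\frac{2^{e-1}}{e}B_e\Bigl(\frac X2\Bigr)+\frac{X^{e-1}}2
=\frac1e\sum_{\substack{0\le i<e\\ i\text{ even}}}\binom ei2^{i-1}B_iX^{e-i}
$$
is an odd polynomial with $p$-integral coefficients, and
$\varphi(X+2)-\varphi(X)=\frac12\bigl(X^{e-1}+(X+2)^{e-1}\bigr)$. Taking $X=-1$ gives $\varphi(1)=1/2$, and hence
$$
\varphi(m)=\sum_{0<l<m}l^{e-1}+\frac{m^{e-1}}2\equiv\sum_{0<l<m}\frac1{l^r}+\frac1{2m^r}\pmod p\qquad(0<m<p).
$$
The exponents $p-5-i$ that occur in $\varphi(m)/m^{5-r}$ are even and lie between $-2$ and $p-5$.
By (i), only the term $i=p-5$ survives summation over $m$. Thus
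$$
\sum_m\frac{\varphi(m)}{m^{5-r}}\equiv-\frac{2^{p-7}}{p-r}\binom{p-r}{5-r}B_{p-5}
\equiv\frac1{64r}\binom{-r}{5-r}B_{p-5}\pmod p.
$$
The last binomial coefficient is $-4$ for both values of $r$. Multiplying by $p^5$ gives \eqref{s3}.
\end{proof}

The argument for \eqref{s3} is the standard evaluation of double harmonic sums modulo $p$, as in Hoffman \cite{Ho} and
Zhao \cite{Zh}. Congruence \eqref{s2} takes over the role of the results on $\sum_{0<i<j<p}1/(ij^2)$ in \cite{Ta1,HH}.

\section{Polynomial congruences by the binomial theorem}\label{polynomial}

Let $u_k(X)$ and $v_k(X)$ be the solutions of $f_{k+1}=Xf_k-f_{k-1}$ with $u_0=0$, $u_1=1$ and $v_0=2$, $v_1=X$,
and let $w_k(X)=u_{k+1}(2X)+u_k(2X)$. Then $u_k(y+y^{-1})=(y^k-y^{-k})/(y-y^{-1})$ and $v_k(y+y^{-1})=y^k+y^{-k}$.
It follows that $v_k'=ku_k$, that $v_k=u_{k+1}-u_{k-1}$, and that for $p=2n+1$,
\begin{equation}\label{w}
w_n\Bigl(\frac{y^2+y^{-2}}2\Bigr)=\frac{y^p-y^{-p}}{y-y^{-1}},\qquad
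w_n\Bigl(-\frac{y^2+y^{-2}}2\Bigr)=(-1)^n\,\frac{y^p+y^{-p}}{y+y^{-1}}.
\end{equation}

The next theorem combines Theorems~2 and~3 of \cite{HHT}. There the leading terms come from Jacobi polynomials, and the
terms with the factor $p^2$ come from congruences of Mattarei and Tauraso \cite{MT}. We read off both at once from the
binomial expansion of $(y-y^{-1})^p$. The passage from \eqref{pa}, \eqref{pb} to \eqref{pc}, \eqref{pd} by integration
follows \cite{HHT}.

\begin{theorem}\label{poly}
Let $p=2n+1$ be a prime, let $q=(2^{p-1}-1)/p$, and let $t$ be a rational number whose numerator and denominator are
prime to $p$. If $p>3$, then modulo $p^3$,
\begin{align}
\sum_{k=0}^{n-1}\frac{\binom{2k}{k}t^k}{2k+1}&\equiv\frac{w_n(1-8t)-(-16t)^n}{p}
+\frac{p^2}{64(-t)^{n+1}}\sum_{j=1}^{p-1}\frac{v_j(2-16t)}{j^3},\label{pa}\\
(-1)^n\sum_{k=0}^{n}\binom{2k}{k}t^k&\equiv w_n(8t-1)+\frac{p^2}{2t^n}\sum_{j=1}^{p-1}\frac{u_j(2-16t)}{j^2}.\label{pb}
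\end{align}
For all $p\ge3$ we have, modulo $p^2$,
\begin{align}
\sum_{k=0}^{n-1}\frac{\binom{2k}{k}}{(2k+1)^2}\Bigl(\frac t4\Bigr)^{2k}&\equiv
\frac{(-1)^n(v_p(t)-t^p)}{tp^2}+\frac2{tp}\sum_{k=0}^{n-1}\frac{(-1)^kv_{2k+1}(t)}{2k+1},\label{pc}\\
\sum_{k=1}^{n}\frac{\binom{2k}{k}}{k}\Bigl(\frac t4\Bigr)^{2k}&\equiv
4q-2pq^2+\sum_{k=1}^{n}\frac{(-1)^kv_{2k}(t)}{k}.\label{pd}
\end{align}
\end{theorem}

\begin{proof}
We prove \eqref{pa} and \eqref{pb} coefficientwise, as congruences of Laurent polynomials in $t$.
Put $s=y-y^{-1}$, $\sigma=y+y^{-1}$ and $t=-s^2/16$, so that $2-16t=y^2+y^{-2}$ and $\binom{2k}{k}t^k=c_ks^{2k}$.
The powers of $t$ are linearly independent in $\mathbb F_p(y)$ over $\mathbb F_p$. We may therefore work in the
localization of $\mathbb Z[y]$ at the ideal $(p)$, where $y$, $s$ and $\sigma$ are units.

Let $A=\sum_{k=0}^nc_ks^{2k+1}/(2k+1)$ and $\theta=y\,d/dy$. We have $\theta s=\sigma$ and
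$\theta^2s^m=m^2s^m+4m(m-1)s^{m-2}$. Since $8(k+1)c_{k+1}=-(2k+1)c_k$, the sum $\theta^2A$ telescopes to $pc_ns^p$.
Only odd powers of $y$ occur in $A$, so the binomial theorem gives
\begin{equation}\label{A}
A=pc_n\sum_{j=0}^p(-1)^{j-1}\binom pj\frac{y^{2j-p}}{(2j-p)^2}.
\end{equation}
For $0<j<p$ we have $(-1)^{j-1}\binom pj\equiv p/j\pmod{p^2}$. By \eqref{prod} and (i), $c_n\equiv1$ modulo $p^2$,
and modulo $p^3$ if $p>3$ (this is Morley's congruence). Put $L_d=\sum_{j=1}^{p-1}y^{2j-p}/j^d$.
On subtracting $c_ns^p/p$ from \eqref{A}, and on applying $\theta$ to \eqref{A}, we obtain respectively
\begin{equation}\label{AB}
\begin{split}
s\sum_{k=0}^{n-1}\frac{\binom{2k}{k}t^k}{2k+1}&\equiv\frac{y^p-y^{-p}-s^p}{p}+\frac{p^2}{4}L_3,\\
\sigma\sum_{k=0}^{n}\binom{2k}{k}t^k&\equiv y^p+y^{-p}+\frac{p^2}{2}L_2,
\end{split}
\end{equation}
modulo $p^3$ if $p>3$, and modulo $p^2$ if $p=3$. The substitution $j\mapsto p-j$ in the terms with $y^{-2j}$ shows that
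$$
\sum_{j=1}^{p-1}\frac{y^{2j}-(-1)^dy^{-2j}}{j^d}\equiv(y^p-y^{-p})L_d\equiv s^pL_d\pmod p.
$$
As $s^{p-1}=(-16t)^n\equiv(-t)^n\pmod p$, this means that
$$
\frac{L_3}{s}\equiv\frac1{16(-t)^{n+1}}\sum_{j=1}^{p-1}\frac{v_j(2-16t)}{j^3},\qquad
\frac{L_2}{\sigma}\equiv\frac1{(-t)^n}\sum_{j=1}^{p-1}\frac{u_j(2-16t)}{j^2}\pmod p.
$$
Now \eqref{pa} and \eqref{pb} follow from \eqref{AB} and \eqref{w}. For $p=3$ they follow modulo $p^2$.

Next, reduce \eqref{pa} and \eqref{pb} modulo $p^2$ and replace $t$ by $X^2/16$. By \eqref{w},
$w_n(1-X^2/2)=(-1)^nv_p(X)/X$ and $w_n(X^2/2-1)=u_p(X)$. Hence, modulo $p^2$,
\begin{align*}
\sum_{k=0}^{n-1}\frac{\binom{2k}{k}X^{2k}}{16^k(2k+1)}&\equiv(-1)^n\frac{v_p(X)-X^p}{pX}
=(-1)^n\frac{u_p(X)-X^{p-1}}{p}+\frac2p\sum_{k=0}^{n-1}(-1)^ku_{2k+1}(X),\\
\sum_{k=1}^{n}\frac{\binom{2k}{k}X^{2k-1}}{16^k}&\equiv\frac{(-1)^nu_p(X)-1}{X}=\sum_{k=1}^n(-1)^ku_{2k}(X),
\end{align*}
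where the two equalities telescope by $Xu_k=u_{k+1}+u_{k-1}$. These are congruences between polynomials of degree at most $p-2$,
so we may integrate them from $0$ to $t$. Using $v_k'=ku_k$, $v_{2k+1}(0)=0$ and $v_{2k}(0)=2(-1)^k$, we get \eqref{pc},
and also \eqref{pd} with $-2H_n(1)$ in place of $4q-2pq^2$. Lehmer's congruence
$H_n(1)\equiv-2q+pq^2\pmod{p^2}$, valid for all odd primes \cite{Leh}, completes the proof.
\end{proof}

The hypothesis $p>3$ appears in Lemma~4 of \cite{HHT} but not in its Theorem~2. It is needed, since \eqref{pa} and
\eqref{pb} both fail for $p=3$, $t=2$.

\section{The two special cases}\label{special}

Let
$$
S_1(n)=\sum_{k=0}^{n-1}\frac{\binom{2k}{k}}{16^k(2k+1)},\qquad
S_2(n)=\sum_{k=0}^{n-1}\frac{\binom{2k}{k}}{(-16)^k(2k+1)^2}.
$$
For odd $N$ and $0<m<N$, define the non-zero rational number
\begin{equation}\label{R}
R_N(m)=\Bigl(1-\frac Nm\Bigr)\prod_{0<l<m}\Bigl(1-\frac{N^2}{l^2}\Bigr)=\prod_{-m\le l<m}\frac{N+l}{l}.
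\end{equation}
The product over $0<l<m$ and its reciprocal also occur in \cite{HHT}, in separate identities. Taking $R_N$ and $1/R_N$
together leaves no other terms. The proof below is a telescoping argument in the manner of Wilf and Zeilberger \cite{WZ}.

\begin{lemma}\label{ident}
For $N=2n+1\ge1$ we have
\begin{align*}
\sum_{0<m<N}\frac{R_N(m)-R_N(m)^{-1}}{m}&=\frac32\,(-1)^nS_1(n),\\
\sum_{0<m<N}\frac{R_N(m)+R_N(m)^{-1}}{m^2}&=-\frac52\,S_2(n).
\end{align*}
\end{lemma}

\begin{proof}
Denote the two summands by $f_N(m)$, $g_N(m)$ and the two sums by $F_N$, $G_N$. For $N=1$ all sums are empty.
To pass from $N$ to $N+2$, put $P(m)=\prod_{0<l<m}(1-N^2/l^2)$ and $x=N/m$ for $0<m\le N$.
Replacing $N$ by $N+2$ in the last product of \eqref{R} shifts its numerators by one place, so
$R_{N+2}(m)=-(1+x)P(m)$. For $m<N$ we have $P(m+2)=(1-x^2)P(m)$, and therefore
\begin{align*}
R_N(m)&=(1-x)P(m), & R_N(m)^{-1}&=(1+x)/P(m+2),\\
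R_{N+2}(m)&=-(1+x)P(m), & R_{N+2}(m)^{-1}&=-(1-x)/P(m+2).
\end{align*}
The function $D=P-1/P$ satisfies $D(1)=0$ and $D(m+2)-D(m)=-x^2\bigl(P(m)+1/P(m+2)\bigr)$. Hence
$$
N\bigl(f_{N+2}(m)+f_N(m)\bigr)=N^2\bigl(g_{N+2}(m)-g_N(m)\bigr)=2\bigl(D(m+2)-D(m)\bigr).
$$
Sum this over $0<m<N$, and add the new terms with $m=N$. By \eqref{prod}, $P(N)=1/c_n$ and $R_{N+2}(N)=-2/c_n$, so
\begin{align*}
N(F_{N+2}+F_N)&=2\Bigl(\frac1{c_n}-c_n\Bigr)-\frac2{c_n}+\frac{c_n}2=-\frac32\,c_n,\\
N^2(G_{N+2}-G_N)&=2\Bigl(\frac1{c_n}-c_n\Bigr)-\frac2{c_n}-\frac{c_n}2=-\frac52\,c_n.
\end{align*}
The right-hand sides in the lemma satisfy the same recurrences.
\end{proof}

\begin{theorem}\label{main}
The congruences \eqref{main1} and \eqref{main2} hold for every prime $p>5$.
\end{theorem}

\begin{proof}
Let $n=(p-1)/2$. Since $R_p(m)\equiv1\pmod p$, we can write $R_p(m)=e^{-\lambda}$ with $\lambda=\lambda_m\in p\mathbb Z_p$.
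In the notation \eqref{xab}, Lemma~\ref{ident} with $N=p$ reads
\begin{equation}\label{hyp}
(-1)^npS_1(n)=-\frac43\sum_mx\sinh\lambda,\qquad p^2S_2(n)=-\frac45\sum_mx^2\cosh\lambda.
\end{equation}
For $z\in p\mathbb Z_p$ and $i\ge5$, both $z^i/i$ and $z^i/i!$ are divisible by $p^5$, because $p>5$. Thus
$$
\lambda=-\log(1-x)-\sum_{0<l<m}\log(1-x_l^2)\equiv x+a+\frac{x^3}3+\frac b2\pmod{p^5},
$$
and, modulo $p^6$,
\begin{align*}
x\sinh\lambda&\equiv x\Bigl(\lambda+\frac{\lambda^3}6\Bigr)
\equiv x^2+\frac{x^4}2+(xa+xb+x^3a)-\frac{x^3a+xb}2,\\
x^2\cosh\lambda&\equiv x^2\Bigl(1+\frac{\lambda^2}2\Bigr)\equiv x^2+\frac{x^4}2+x^3a.
\end{align*}
By Lemma~\ref{sums}, again modulo $p^6$,
\begin{align*}
\sum_mx\sinh\lambda&\equiv-\frac h4-\frac\beta{80}+\Bigl(\frac{3h}{16}-\frac\beta{40}\Bigr)+\frac{3\beta}{128}
=-\frac h{16}-\frac{9\beta}{640},\\
\sum_mx^2\cosh\lambda&\equiv-\frac h4-\frac\beta{80}-\frac\beta{32}=-\frac h4-\frac{7\beta}{160}.
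\end{align*}
Substituting into \eqref{hyp}, we obtain
$$
(-1)^npS_1(n)\equiv\frac h{12}+\frac{3\beta}{160},\qquad p^2S_2(n)\equiv\frac h5+\frac{7\beta}{200}\pmod{p^6}.
$$
Division by $p$ and by $p^2$, respectively, gives \eqref{main1} and \eqref{main2}.
\end{proof}

The constant in \eqref{main2} can be tested at $p=11$, where
$$
S_2(5)-\frac{H_{10}(1)}{55}=11^3\cdot\frac{2280889}{3251404800}\equiv11^3\pmod{11^4}.
$$
Modulo $11$ we have $\frac7{200}B_6=\frac1{1200}\equiv1$, whereas $\frac7{20}B_6=\frac1{120}\equiv-1$.
The computation in \cite{HHT} in fact agrees with ours. In its last step, the coefficient of $p^3B_{p-5}$ in $5S_2(n)$ is
$\frac45-\frac{17}{20}-\frac{81}{40}+\frac94=\frac7{40}$, which is recorded there as $\frac74$.

\begin{thebibliography}{99}

\bibitem{Ap} R.~Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque \textbf{61} (1979), 11--13.

\bibitem{HH} Kh.~Hessami Pilehrood and T.~Hessami Pilehrood, \emph{Congruences arising from Ap\'ery-type series for zeta values},
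Adv. in Appl. Math. \textbf{49} (2012), 218--238; arXiv:1108.1893.

\bibitem{HHT} Kh.~Hessami Pilehrood, T.~Hessami Pilehrood and R.~Tauraso, \emph{Congruences concerning Jacobi polynomials and
Ap\'ery-like formulae}, Int. J. Number Theory \textbf{8} (2012), 1789--1811; arXiv:1110.5308.

\bibitem{HHT2} Kh.~Hessami Pilehrood, T.~Hessami Pilehrood and R.~Tauraso, \emph{New properties of multiple harmonic sums modulo $p$
and $p$-analogues of Leshchiner's series}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3131--3159; arXiv:1206.0407.

\bibitem{Ho} M.~E.~Hoffman, \emph{Quasi-symmetric functions and mod $p$ multiple harmonic sums}, Kyushu J. Math. \textbf{69} (2015), 345--366.

\bibitem{Leh} E.~Lehmer, \emph{On congruences involving Bernoulli numbers and the quotients of Fermat and Wilson},
Ann. of Math. \textbf{39} (1938), 350--360.

\bibitem{Le} D.~Leshchiner, \emph{Some new identities for $\zeta(k)$}, J. Number Theory \textbf{13} (1981), 355--362.

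\bibitem{MT} S.~Mattarei and R.~Tauraso, \emph{Congruences for central binomial sums and finite polylogarithms},
J. Number Theory \textbf{133} (2013), 131--157; arXiv:1012.1308.

\bibitem{ZHS} Z.~H.~Sun, \emph{Congruences concerning Bernoulli numbers and Bernoulli polynomials},
Discrete Appl. Math. \textbf{105} (2000), 193--223.

\bibitem{ZWS} Z.~W.~Sun, \emph{On congruences related to central binomial coefficients}, J. Number Theory \textbf{131} (2011), 2219--2238.

\bibitem{Ta1} R.~Tauraso, \emph{Congruences involving the reciprocals of central binomial coefficients}, arXiv:0906.5150.

\bibitem{Ta2} R.~Tauraso, \emph{More congruences from Ap\'ery-like formulae}, arXiv:1110.4013.

\bibitem{WZ} H.~S.~Wilf and D.~Zeilberger, \emph{Rational functions certify combinatorial identities},
J. Amer. Math. Soc. \textbf{3} (1990), 147--158.

\bibitem{Zh} J.~Zhao, \emph{Wolstenholme type theorem for multiple harmonic sums}, Int. J. Number Theory \textbf{4} (2008), 73--106.

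\end{thebibliography}

\end{document}
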